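\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On a theorem of Yang and Zhao on additive complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{additive complements; counting function; sums and differences.}
\subjclass[2020]{Primary: 11B13, 11B34.}

\begin{abstract}
Yang and Zhao showed that $A(x)B(x)-x\to+\infty$ whenever the additive complements $A$ and $B$ satisfy
$$
 \limsup_{x\to+\infty}\frac{A(x)B(x)}{x}<\frac43.
$$
We give a short proof, in which one count of differences takes the place of their convolution argument. We also give a short elementary proof of the known sharp version, with the constant $3/2$.
\end{abstract}

\maketitle

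\section{Introduction}

Two infinite subsets $A$ and $B$ of $\N=\{0,1,2,\dots\}$ are \emph{additive complements} if every large integer has the form $u+v$ with $u\in A$ and $v\in B$. Their counting functions
\[
 A(x)=|A\cap[0,x]|,\qquad B(x)=|B\cap[0,x]|
\]
then satisfy $A(x)B(x)\geqslant x-O(1)$.

Answering a question of Hanani and Erd\H{o}s (see \cite{Erdos1957}), Danzer \cite{Danzer1964} found additive complements with $A(x)B(x)\sim x$. He conjectured that $A(x)B(x)-x$ tends to infinity for every such pair, and S\'ark\"ozy and Szemer\'edi \cite{SS1994} confirmed this. Fang and Chen reached the same conclusion when the upper limit of $A(x)B(x)/x$ is less than $5/4$ \cite{FC2010}, and later when it is less than $3-\sqrt3$ \cite{FC2014}. Our aim is a short, self-contained proof of the next improvement, due to Yang and Zhao \cite{YZ2026}.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be additive complements with
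\[
 \limsup_{x\to+\infty}\frac{A(x)B(x)}{x}<\frac43.
\]
Then
\begin{equation}\label{toinfty}
 A(x)B(x)-x\to+\infty\qquad(x\to+\infty).
\end{equation}
\end{theorem}

The proof in \cite{YZ2026} ends by estimating $\sum_{u\in U}B(2a-u)$, where $U=A\cap[0,a]$ for a suitable $a\in A$. This requires an asymptotic formula for the mean of $U$, which is the main work of that paper. Our observation is that the mean is not needed. We add the reflected sum $\sum_{u\in U}B(a+u)$, and $u$ cancels because $(2a-u)+(a+u)=3a$. The reflected sum is bounded below in a few lines by counting differences. That count is adapted from Ruzsa's proof of \cite[Theorem~1.2]{Ruzsa2017}, which concerns the case $A(x)B(x)\sim x$ and builds on work of Chen and Fang \cite{CF2015}.

An example of Chen and Fang \cite{CF2011} shows that no constant larger than $3/2$ is admissible in Theorem~\ref{thm:main}. Van Doorn, Liu and Tang \cite{DLT2026} recently proved Chen's conjecture that $3/2$ itself is admissible.

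\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} remains true with $3/2$ in place of $4/3$.
\end{theorem}

Their proof uses weak limits of measures and the classification by Gabardo and Lai \cite{GL2014} of the convolution factors of Lebesgue measure on $[0,1]$. As a supplement, we prove Theorem~\ref{thm:sharp} by counting alone. A discrete proof by Zhang is reported in \cite{DLT2026}; we have not seen it and cannot compare it with ours.

Section~2 contains the standard reductions, Section~3 the count of differences, and Section~4 the deduction of Theorem~\ref{thm:main}. Section~5, which is not needed for Theorem~\ref{thm:main}, treats Theorem~\ref{thm:sharp}.

\section{Preparations}

We argue by contradiction. Fix additive complements $A$ and $B$ for which \eqref{toinfty} fails, and suppose that for some constant $0<\kappa<3/2$,
\begin{equation}\label{kappa}
 A(t)B(t)\leqslant\kappa t\qquad\text{for all large }t.
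\end{equation}
Both sets are infinite, so $A(t)=o(t)$ and $B(t)=o(t)$.

Taking integer parts, we find an infinite set $X$ of positive integers on which $A(x)B(x)-x$ is bounded above. From now on $x$ is large and tends to infinity through $X$, and implied constants do not depend on $x$. Put
\[
 U=A\cap[0,x],\quad V=B\cap[0,x],\quad a=\max U,\quad b=\max V,\quad k=|U|.
\]
By symmetry, after passing to an infinite subset of $X$, we may suppose that $a\leqslant b$. Note that $a$ and $k$ tend to infinity and that $k=A(a)=o(a)$.

Let $r(n)$ be the number of pairs $(u,v)\in A\times B$ with $u+v=n$. The first lemma goes back to \cite{SS1994}, and the second is a variant of a step in \cite[Section~4]{YZ2026}.

\begin{lemma}\label{lem:basic}
There is an $n_0$ such that $r(n)=1$ for all $n\geqslant n_0$. Moreover, $|U||V|=x+O(1)$ and
\begin{equation}\label{tails}
 B(x)-B(x-a)=O(1),\qquad A(x)-A(x-b)=O(1).
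\end{equation}
\end{lemma}

\begin{proof}
Let $T(x)$ be the number of pairs in $U\times V$ with sum greater than $x$. Then
\[
 |U||V|-x-1=\sum_{n=0}^{x}\big(r(n)-1\big)+T(x).
\]
The left side is bounded above, while $T(x)\geqslant0$ and $r(n)\geqslant1$ for all large $n$. Hence $r(n)=1$ for all large $n$, $T(x)=O(1)$, and $|U||V|=x+O(1)$. Finally, $T(x)$ counts every pair $(a,v)$ with $v\in V$, $v>x-a$, and every pair $(u,b)$ with $u\in U$, $u>x-b$. This gives \eqref{tails}.
\end{proof}

\begin{lemma}\label{lem:small}
We have $a\leqslant(1-1/\kappa+o(1))x$. In particular, $2a<x$.
\end{lemma}

\begin{proof}
Since $x-a\geqslant x-b$, Lemma~\ref{lem:basic} gives
\[
 A(x-a)B(x-a)=\big(A(x)+O(1)\big)\big(B(x)+O(1)\big)=x+o(x).
\]
So $x-a\to+\infty$, and \eqref{kappa} yields $x+o(x)\leqslant\kappa(x-a)$.
\end{proof}

\section{A counting inequality}

\begin{lemma}\label{lem:count}
We have
\[
 \sum_{u\in U}B(a+u)\geqslant 2a-O(k).
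\]
\end{lemma}

\begin{proof}
There are $x+O(1)$ pairs $(u,v)\in U\times V$, and the sum counts those with $v-u\leqslant a$. The other pairs are of two kinds.

If $v-u>x-a$, then $v>x-a$. By \eqref{tails} there are $O(k)$ such pairs.

The pairs with $a<v-u\leqslant x-a$ have distinct differences. Indeed, $v-u=v'-u'>a$ implies $u'+v=u+v'>a\geqslant n_0$, so $u=u'$ and $v=v'$ by Lemma~\ref{lem:basic}. Hence there are at most $x-2a$ such pairs.

This leaves at least $2a-O(k)$ pairs with $v-u\leqslant a$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Here we may take $\kappa<4/3$ in \eqref{kappa}. Since $2a<x$, we have $A\cap[0,2a]=U$, and therefore
\[
 \sum_{u\in U}B(2a-u)=\sum_{n=0}^{2a}r(n)=2a+O(1).
\]
For $a\leqslant t\leqslant2a$ we have $A(t)=k$, so $B(t)\leqslant\kappa t/k$. This applies to $t=a+u$ and $t=2a-u$ for every $u\in U$. Adding the last display to Lemma~\ref{lem:count}, we get
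\[
 4a-O(k)\leqslant\sum_{u\in U}\big(B(a+u)+B(2a-u)\big)
 \leqslant\sum_{u\in U}\frac{3\kappa a}{k}=3\kappa a.
\]
As $k=o(a)$, this forces $\kappa\geqslant4/3$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:sharp}}

We return to the setting of Section~2, with $\kappa<3/2$. We shall show that the counting function of $A$ nearly doubles soon after the first element of $A$ beyond $x$. This plan is used in \cite[Section~3.1]{DLT2026} in a degenerate case where $a=o(x)$. A count of triples makes it work in general. We first prove an interval analogue of \cite[Lemma~2.2]{DLT2026}.

\begin{lemma}\label{lem:fill}
The set $V-U=\{v-u:u\in U,\ v\in V\}$ contains all but $O(1)$ of the integers in $[-a,b]$.
\end{lemma}

\begin{proof}
If distinct pairs $(u,v)$ and $(u',v')$ have the same difference, then $u'+v=u+v'$ has two representations, so all four numbers are less than $n_0$. Hence $|V-U|=x+O(1)$. Put $d=a+b-x$, which is nonnegative because $r(x)=1$. As $V-U\subseteq[-a,b]$, it remains to show that $d=O(1)$.

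If $v-u>x-a$, then $v>x-a$ and $u<d$. By \eqref{tails} this happens for $O(A(d))$ pairs. In the same way, $u-v>x-b$ for $O(B(d))$ pairs. All other differences $v-u$ lie in $[b-x,x-a]$, which contains $x-d+1$ integers. Thus
\[
 x\leqslant x-d+O\big(A(d)+B(d)+1\big).
\]
Since $A(t)+B(t)=o(t)$, it follows that $d$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $g$ be the least element of $A$ greater than $x$, and put $W=B\cap[g-a,g+b]$. If $w\in W$, then $w-g\notin V-U$, since $w-g=v-u$ would give two representations $u+w=g+v$ of an integer greater than $x$. So $|W|=O(1)$ by Lemma~\ref{lem:fill}.

Since $1-1/\kappa<1/3$, Lemma~\ref{lem:small} shows that $[g+a,g+x/3]$ contains $\gg x$ integers. The set $U\times U\times W$ consists of $O(k^2)$ triples. Hence some integer $y\in[g+a,g+x/3]$ is the sum of only $O(k^2/x)=o(k)$ of these triples.

Now consider the solutions of
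\[
 u+u'+v=y,\qquad u,u'\in A,\quad v\in B.
\]
For each $u\in A\cap[0,y]$ there are $r(y-u)$ choices of $(u',v)$. So there are $A(y)+O(1)$ solutions in all, and exactly $k$ of them have $u\in U$, because $y-a\geqslant g\geqslant n_0$. By symmetry, exactly $k$ have $u'\in U$. If both $u$ and $u'$ lie in $U$, then
\[
 g-a\leqslant y-2a\leqslant v\leqslant y\leqslant g+b,
\]
where the last step uses $2b\geqslant a+b\geqslant x$. Thus $v\in W$, and there are only $o(k)$ such solutions. By inclusion and exclusion,
\[
 A(y)\geqslant(2-o(1))k.
\]
Finally, $kB(y)\geqslant A(g-1)B(g-1)\geqslant g-O(1)$ and $y<4g/3$. Therefore
\[
 A(y)B(y)\geqslant(2-o(1))g\geqslant\Big(\frac32-o(1)\Big)y,
\]
contrary to \eqref{kappa}.
\end{proof}

\end{document}
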